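\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cx}{cx}

\begin{document}

\title[Semiquadratic permutations]{Determination of a class of permutations of projective space}
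\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permutation quadrinomials classified by Ding and Zieve correspond to the bijections of $\bP^1(\F_q)$ defined by two forms $\sum m_{ij}x_ix_j^Q$, where $Q$ is a power of the characteristic. We extend the classification to every dimension. For all but boundedly many automorphisms $x\mapsto x^Q$ of each finite field, we determine the bijections of $\bP^{d-1}(\F_q)$ defined by $d$ such forms, provided that the associated bilinear forms define a complete intersection. This proviso holds for every morphism. In the plane we remove it, and show that the only further examples are the cross product maps of G\"olo\u{g}lu and K\"olsch. The degree of the map may be much larger than $q$, and the fixed field of the automorphism may be as small as $\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over a finite field is a polynomial which maps the field bijectively onto itself. Write $q:=p^k$ and $Q:=p^\ell$, where $p$ is prime and $k,\ell>0$. Ding and Zieve \cite{DZ} found all permutation polynomials $X^rA(X^{q-1})$ over $\F_{q^2}$ in which $r\equiv Q+1\pmod{q+1}$ and $A(X)=aX^{Q+1}+bX^Q+cX+d$. The heart of their result, obtained also by G\"olo\u{g}lu \cite{Go}, is the classification of the bijections of the projective line which have the following shape.

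\begin{defn}
A map between $\F_q$-vector spaces is \emph{semiquadratic} if each of its coordinates has the form $x^TMx^{(Q)}$, where $M$ is a matrix over $\F_q$ and $x^{(Q)}$ is the vector of $Q$-th powers of the entries of $x$. Let
\begin{equation}\label{F}
F(x):=\bigl(x^TM_1x^{(Q)},\dots,x^TM_dx^{(Q)}\bigr)
\end{equation}
be a semiquadratic map $\F_q^d\to\F_q^d$. We say that $F$ \emph{permutes} $\bP^{d-1}(\F_q)$ if it vanishes at no nonzero vector of $\F_q^d$ and induces a bijection of $\bP^{d-1}(\F_q)$. We call $F$ \emph{regular} if the variety
\[
Z(F):=\{(x,y)\in\Fb^d\times\Fb^d\colon x^TM_1y=\dots=x^TM_dy=0\}
\]
has the least possible dimension, namely $d$. Two maps are \emph{equivalent} if they differ by $\F_q$-linear isomorphisms of the source and target.
\end{defn}

Regularity holds whenever $F$ defines a morphism $\bP^{d-1}\to\bP^{d-1}$, and it is automatic for permutations of the line (Lemma~\ref{morph}). For $d=2$, every permutation with $x^Q\not\equiv x$ on $\F_q$ is equivalent either to a power map on $\F_{q^2}$ or to $(x^{Q+1},y^{Q+1})$. Recently G\"olo\u{g}lu and K\"olsch \cite{GK1,GK2} found examples of a different kind for $d=3$, and used them to construct commutative semifields and APN permutations. They asked for constructions and classifications in arbitrary dimension \cite[Problem~5.1]{GK2}. In this paper we classify the regular permutations in every dimension, and all permutations of the plane, subject to the following condition on $Q$.

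\begin{defn}
We say that $Q$ is \emph{$C$-generic} for $\F_q$ if there are no integers $(a,b)\ne(0,0)$ such that $\abs a\le C$, $p^{\abs b}\le C$, and $a\ell\equiv b\pmod k$.
\end{defn}

This excludes at most $(2C+1)^3$ automorphisms $x\mapsto x^Q$ of any finite field. When $p>C$ it just says that the automorphism has order greater than $C$.

\begin{thm}\label{main}
For each $d\ge 1$ there is a constant $C(d)$ with the following property. Suppose that $Q$ is $C(d)$-generic for\/ $\F_q$, and let $F\colon\F_q^d\to\F_q^d$ be a regular semiquadratic map. Then $F$ permutes\/ $\bP^{d-1}(\F_q)$ if and only if it is equivalent to one of the following:
\begin{enumerate}
\item the map $x\mapsto x^{R+1}$ on\/ $\F_{q^d}$, where $R=Qq^j$ with $j\ge0$, and $R+1$ is coprime to $(q^d-1)/(q-1)$;
\item for $p=2$, a map on\/ $\F_{q^{d_1}}\times\dots\times\F_{q^{d_t}}$ of the form
\[
\bigl(x_1^{R_1+1}+f_1(x_2,\dots,x_t),\ x_2^{R_2+1}+f_2(x_3,\dots,x_t),\ \dots,\ x_t^{R_t+1}\bigr),
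\]
where $t\ge2$, $\sum d_i=d$, $R_i=Qq^{j_i}$ with $j_i\ge 0$, $\gcd(R_i+1,q^{d_i}-1)=1$, and the $f_i$ are arbitrary semiquadratic maps.
\end{enumerate}
\end{thm}

In the plane no regularity hypothesis is needed.

\begin{thm}\label{plane}
Suppose that $Q$ is $C(3)$-generic for\/ $\F_q$. A semiquadratic map $\F_q^3\to\F_q^3$ permutes\/ $\bP^2(\F_q)$ if and only if it is equivalent either to a map in Theorem~\ref{main} or to the cross product $x\mapsto x\times T(x)$, where $T(x)=Nx^{(Q)}$ with $N\in\GL_3(\F_q)$, and $T$ preserves no subspace of\/ $\F_q^3$ of dimension $1$ or $2$.
\end{thm}

The family in \cite{GK1} is the cross product construction written in coordinates; see \cite{MLH} for its relation with semilinear maps. In section~\ref{sec:app} we restate our results in terms of permutation polynomials over $\F_{q^d}$, and deduce characterizations of Gold functions and of Albert's commutative twisted fields.

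Two cases remain open: irregular maps with $d\ge4$, and the excluded values of $Q$ when $d\ge3$. The results of \cite{DZ,Go} for $d=2$ exclude no values of $Q$, but in higher dimension some exclusion is unavoidable (Remark~\ref{needed}). We have not computed $C(d)$.

The obstacle to proving results of this type is the size of $Q$. The Lang--Weil bound, applied to the locus where $F(x)$ and $F(y)$ are proportional, says nothing unless $q$ exceeds a large power of $Q$. The estimates for difference equations in \cite{HHYZ} are likewise designed for $q$ large in terms of $Q$. Ding and Zieve avoid such bounds by determining the ramification of a rational function and then using a power sum, which are arguments specific to curves. Our proof has three steps.
\begin{enumerate}
\item We attach to $F$ an algebra of matrices, and show that injectivity of $F$ makes this algebra semisimple. This splits $F$ into blocks. The commutative blocks are power maps.
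\item If no block is commutative, we exhibit a form in the algebra which has the wrong number of zeros to be a linear combination of the coordinates of a permutation.
\item We show that, up to a change of variables, this form is such a linear combination.
\end{enumerate}
The first two steps are elementary and hold for all $q$ and $Q$. The third rests on a Chebotarev-type statement (Theorem~\ref{twisted}). To prove it we replace the variety of large degree by a variety of large dimension and small complexity, on which the points to be counted are the fixed points of a root of Frobenius. Roots of Frobenius go back to \cite[\S11]{DL}, and a similar unfolding is used for partial zeta functions in \cite{FW}. We also borrow the use of quasirandomness from \cite{Gow}, and the idea of studying the fibers of a product map by counting their points from \cite{LST}.

The next section contains background results. Section~\ref{sec:alg} carries out the first two steps, and section~\ref{sec:twisted} proves the Chebotarev-type statement. We prove Theorems~\ref{main} and \ref{plane} in section~\ref{sec:proof}, and give applications in section~\ref{sec:app}.

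\section{Preliminaries}

The following notation is in force throughout:
\begin{itemize}
\item $q=p^k$ and $Q=p^\ell$, and $\Fb$ is an algebraic closure of $\F_q$;
\item $a^{(p^v)}$ is the result of raising each entry of $a$ to the $p^v$-th power, for $v\in\Z$;
\item $F$ is the map \eqref{F} on $V:=\F_q^d$, and $M(\lambda):=\sum_i\lambda_iM_i$;
\item varieties are reduced, and are identified with their sets of $\Fb$-points.
\end{itemize}

\subsection{Regular maps}

In the language of \cite{KMZ}, regular maps are those of maximal geometric rank. The first lemma is from that paper.

\begin{lemma}\label{rank}
For $0\le c\le d$ let $\Delta_c$ be the set of $\lambda\in\Fb^d$ with $\dim\ker M(\lambda)\ge c$. Then $F$ is regular if and only if $\dim\Delta_c\le d-c$ for all $c$.
\end{lemma}

\begin{proof}
Put $Z':=\{(x,\lambda)\colon x^TM(\lambda)=0\}$. The fibers of $Z(F)$ and $Z'$ over $x$ are the kernels of a square matrix and of its transpose, so $\dim Z(F)=\dim Z'$. Projecting $Z'$ onto $\lambda$ gives $\dim Z'=\max_c(c+\dim\Delta_c)$.
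\end{proof}

\begin{lemma}\label{morph}
The map $F$ is regular if its coordinates have no common zero in $\bP^{d-1}(\Fb)$, and also if $d=2$ and $F$ permutes\/ $\bP^1(\F_q)$.
\end{lemma}

\begin{proof}
In the first case the $d$ equations $y=x^{(Q)}$ cut the cone $Z(F)$ down to the origin, so $\dim Z(F)\le d$. If $d=2$ and $F$ is irregular, then the two bilinear forms are linearly dependent or share a linear factor over $\F_q$. Thus either the image of $F$ lies in a line, or $F$ vanishes at a nonzero vector.
\end{proof}

\subsection{Linear groups}

A \emph{root group} in $\GL(U)$ is a group $\{1+tw\}$, where $w$ has rank one, $w^2=0$, and $t$ runs through the base field. McLaughlin \cite{Mc} proved that, over any field other than $\F_2$, an irreducible group generated by root groups is either $\SL(U)$ or a full symplectic group on $U$. We call a matrix over $\Fb$ \emph{cyclic} if all its eigenspaces are one-dimensional.

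\begin{lemma}\label{GL}
Let $U$ be an\/ $\Fb$-vector space of dimension $m\ge2$, and let $b\in\End(U)$ be cyclic. If a closed connected subgroup $H$ of\/ $\GL(U)$ acts irreducibly and contains\/ $\Fb[b]^\times$, then $H=\GL(U)$.
\end{lemma}

\begin{proof}
The algebra $\Fb[b]$ lies in the closure $\overline H$ of $H$ in $\End(U)$, and it contains elements of ranks $1$ and $m-1$. Hence the rank-one $w$ with $1+\Fb w\subseteq\overline H$ form, up to scalars, a nonempty projective variety. The group $H$ acts on it by conjugation, so a Borel subgroup fixes some point $w$, and then preserves the image and kernel of $w$. Since $U$ is irreducible, the Borel subgroup preserves only one line, and this line lies in every nonzero invariant subspace. Thus $w^2=0$, and $H$ contains a root group.

Let $H_0$ be the normal subgroup generated by the root groups in $H$. By Clifford's theorem and the connectedness of $H$, the space $U$ is a direct sum of isomorphic irreducible $H_0$-modules. There is only one summand, because $w$ has rank one. If $H_0=\SL(U)$ then we are done, since $H$ contains the scalars. Otherwise $m>2$ and $H_0$ is symplectic, so each element of $\overline H$ multiplies the symplectic form by a scalar. Then the singular elements of $\overline H$ have isotropic image, and hence have rank at most $m/2<m-1$. This is a contradiction.
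\end{proof}

\subsection{\'Etale cohomology}\label{sec:et}

Cohomology has coefficients in $\Omega:=\overline{\mathbb Q}_{\ell'}$ for a prime $\ell'\ne p$, and all functors are derived. Universal homeomorphisms do not affect \'etale cohomology, so we may replace any coordinate on a variety by its $p^v$-th power, with $v\in\Z$. We use four further results.

\begin{itemize}
\item[(E1)] If $Y$ is a variety over $\F_q$, then the eigenvalues of Frobenius on $H^i_c(Y)$ have absolute value at most $q^{i/2}$ \cite{De}.

\item[(E2)] Let $\varphi$ be an endomorphism of $(\bP^1)^N$, some iterate of which is the $q$-th power map. If $Y\subseteq\bA^N$ is closed and $\varphi(Y)=Y$, then $\varphi$ has exactly $\sum_i(-1)^i\Tr(\varphi^*,H^i_c(Y))$ fixed points in $Y$. This is the Lefschetz--Verdier formula for the extension by zero of the constant sheaf on $Y$. Indeed, $d\varphi$ is nilpotent at each fixed point, and by \cite{Va} the local term at a fixed point where $d\varphi-1$ is invertible is the trace on the stalk.

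\item[(E3)] If $\nu$ is flat and every fiber has dimension $e$, with exactly one component of that dimension, then $R^{2e}\nu_!\Omega$ is geometrically the constant sheaf $\Omega$. Indeed, on each stalk the trace map of \cite[XVIII, 2.9]{SGA} is multiplication by the multiplicity of that component.

\item[(E4)] By \cite[Thm.~1.1 and Prop.~6.21]{QST}, each bounded constructible complex $\cK$ on an affine space has a \emph{complexity} $\cx(\cK)$ with the following properties, where $\kappa$ depends only on the dimensions of the affine spaces involved. We have $\cx(\cK\otimes\cK')\le\kappa\cx(\cK)\cx(\cK')$. If $f$ is a polynomial map of degree at most $\delta$, with $\delta\ge1$, then $f^*$ and $f_!$ multiply complexity by at most $\kappa\delta^\kappa$. Passing to a direct summand does not increase complexity, and on a point the complexity is the total dimension of the cohomology.
\end{itemize}

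We apply (E4) to complexes on closed subvarieties by extending them by zero. Note that the constant sheaf on $f^{-1}(0)$ is the pullback under $f$ of a skyscraper sheaf, so its complexity is bounded by (E4).

\section{Algebraic properties of $F$}\label{sec:alg}

In this section $q$ and $Q$ are arbitrary. We assume that $F$ permutes $\bP^{d-1}(\F_q)$ and that $M:=M(\lambda^0)$ is invertible for some $\lambda^0\in\F_q^d$. Put
\begin{equation}\label{star}
\beta(x,y):=x^TMy^{(Q)},\qquad a^*:=(Ma^{(Q)}M^{-1})^T,\qquad \theta(g):=(g^*)^{-1}.
\end{equation}
Then $a\mapsto a^*$ is a semilinear anti-automorphism of the matrix algebra, over either $\F_q$ or $\Fb$, and $\beta(x,ay)=\beta(a^*x,y)$. The matrices $a_\lambda:=(M(\lambda)M^{-1})^T$ satisfy $a_{\lambda^0}=1$ and $\lambda\cdot F(x)=\beta(a_\lambda x,x)$. Hence
\begin{equation}\label{change}
\lambda\cdot F(gx)=\beta(g^*a_\lambda gx,x)
\end{equation}
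for every matrix $g$. Let $\cA$ be the smallest $\F_q$-subalgebra of $\End(V)$ which is preserved by $*$ and contains $a_\lambda$ for all $\lambda\in\F_q^d$.

\begin{prop}\label{blocks}
We have $V=V_1\oplus\dots\oplus V_t$ and $\cA=\prod_i\End_{K_i}(V_i)$, where $V_i$ has dimension $n_i\ge1$ over a finite extension $K_i$ of\/ $\F_q$. Moreover, the following hold.
\begin{enumerate}
\item For $x_i,y_i\in V_i$ we have $\beta(\sum x_i,\sum y_i)=\sum\Tr_{K_i/\F_q}\beta_i(x_i,y_i)$. Here $\beta_i$ is a nondegenerate $K_i$-valued form which is $K_i$-linear in the first variable, and semilinear in the second with respect to $\alpha\mapsto\alpha^{R_i}$, where $R_i=Qq^{j_i}$.
\item If $t=1$ then $\alpha\mapsto\alpha^{R_1+1}$ permutes $K_1^\times/\F_q^\times$.
\item If $t\ge2$ then $\alpha\mapsto\alpha^{R_i+1}$ permutes $K_i^\times$ for each $i$. In this case $p=2$ and $F$ permutes $V$.
\item If $n_i=1$ and we identify $V_i$ with $K_i$, then $F(x)=L(x^{R_i+1})$ for $x\in V_i$, where $L$ is $\F_q$-linear and injective.
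\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the radical of $\cA$ is nonzero, and let $I$ be its last nonzero power. Then $I^*=I$ and $I^2=0$, so \eqref{change} gives $F(gx)=0$ for all $g\in I$ and $x\in V$. This is impossible, so $\cA$ is a product of matrix algebras over fields $K_i$.

Let $e_1,\dots,e_t$ be the primitive central idempotents of $\cA$, and put $V_i:=e_iV$. The map $*$ permutes the $e_i$. If $e_i^*\ne e_i$, then $F$ vanishes on $V_i$ by \eqref{change}. Thus $e_i^*=e_i$, and $\beta(V_i,V_j)=0$ for $i\ne j$.

Let $\varepsilon$ be a primitive idempotent of $e_i\cA$. Then so is $\varepsilon^*$, and hence $\varepsilon^*\cA\varepsilon$ has dimension $[K_i:\F_q]$ over $\F_q$. By \eqref{change}, the span of $F(\varepsilon V)$ has at most this dimension. Since $F$ is injective on projective space, the same is true of $\varepsilon V$. Therefore $V_i$ is a simple module, and $e_i\cA=\End_{K_i}(V_i)$.

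On the center $K_i$ of $e_i\cA$, the map $*$ is an automorphism which extends the $Q$-th power map of $\F_q$. So it is $\alpha\mapsto\alpha^{R_i}$ with $R_i=Qq^{j_i}$. Define $\beta_i$ by requiring that $\Tr_{K_i/\F_q}(\alpha\beta_i(x,y))=\beta(\alpha x,y)$ for all $\alpha\in K_i$. This proves (1).

It follows that $F(\sum x_i)=\sum F(x_i)$, and that $F(\alpha x_i)=\alpha^{R_i+1}F(x_i)$ whenever $\alpha\in K_i$ and $\alpha^{R_i+1}\in\F_q$. By injectivity any such $\alpha$ lies in $\F_q$, which gives (2). If $t\ge2$ and $\alpha^{R_i+1}=1$, then $F(\alpha x_i+x_j)=F(x_i+x_j)$ for $j\ne i$, so $\alpha=1$. Hence $p=2$ and $\gcd(Q+1,q-1)=1$, and (3) follows. Finally, if $n_i=1$ then (1) shows that $F(x)=L(x^{R_i+1})$ on $V_i$ with $L$ linear. The span of $F(V_i)$ has dimension at least that of $V_i$, so $L$ is injective.
\end{proof}

In the rest of this section we assume that every $n_i\ge2$. We have $\cA\otimes\Fb=\prod_j\End(U_j)$, where $\Fb^d=\bigoplus_jU_j$ and each $\dim U_j$ is one of the $n_i$. The commutator subgroup of the unit group of this algebra is $G:=\prod_j\SL(U_j)$. It is defined over $\F_q$ and is preserved by $\theta$, and $G(\F_q)=\prod_i\SL_{K_i}(V_i)$.

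\begin{lemma}\label{bad}
There exists $a\in G(\F_q)$ for which the number of $x\in V$ with $\beta(ax,x)=0$ is not $q^{d-1}$.
\end{lemma}

\begin{proof}
Choose a $K_i$-basis of each $V_i$, and let $\delta_i$ be the determinant of the matrix of $\beta_i$. As $a$ varies, the matrices $A_i$ of the forms $\beta_i(ax,y)$ run through all tuples with $\det A_i=\delta_i$. Let $\chi_i$ be the canonical additive character of $K_i$, and put
\[
S_i(A):=\sum_{x\in K_i^{n_i}}\chi_i(x^TAx^{(R_i)}).
\]
If $\beta(ax,x)$ has $N$ zeros then $qN-q^d=\sum_{\kappa\in\F_q^\times}\prod_iS_i(\kappa A_i)$. It therefore suffices to find, for each $i$, matrices $A(u)$ of determinant $\delta_i$ and complex weights $\omega(u)$ such that
\[
W_i(\kappa):=\sum_u\omega(u)S_i(\kappa A(u))
\]
is nonnegative for all $\kappa\in\F_q^\times$ and positive for $\kappa=1$. For then a linear combination of the numbers $qN-q^d$ equals $\sum_\kappa\prod_iW_i(\kappa)>0$. We drop the subscript $i$.

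If $n=2$, let $A(u)$ be the matrix of $ux_1^{R+1}+x_1x_2^R-\delta x_2x_1^R$ for $u\in K$, and put $\omega(u):=1$. Summing over $u$ leaves only the terms with $x_1=0$, so $W(\kappa)=\abs K^2$.

If $n\ge3$, let $A(u)$ for $u\in K^{n-1}$ be the matrix of
\[
x_1\sum_{j=1}^{n-1}u_jx_j^R+x_1x_n^R-x_nx_1^R+\delta x_2^{R+1}+\sum_{j=3}^{n-1}x_j^{R+1},
\]
which has determinant $\delta$. Put $\omega(u):=\chi(-u_1)$. Summing over $u$ leaves only the terms with $\kappa x_1^{R+1}=1$ and $x_2=\dots=x_{n-1}=0$, so
\[
W(\kappa)=\abs K^{n-1}\sum_{\kappa x_1^{R+1}=1}\ \sum_{x_n\in K}\chi\bigl(\kappa(x_1x_n^R-x_nx_1^R)\bigr).
\]
Each inner sum is the sum of an additive character, so it is $0$ or $\abs K$. It equals $\abs K$ when $\kappa=x_1=1$.
\end{proof}

\begin{lemma}\label{generate}
Suppose in addition that $F$ is regular. Let $\Sigma$ be the set of invertible $a_\lambda$ with $\lambda\in\Fb^d$. Then the closed group $H$ generated by the sets $\theta^i(\Sigma)$ with $0\le i<d^2$ is $\prod_j\GL(U_j)$.
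\end{lemma}

\begin{proof}
The group $H$ is connected, since each $\theta^i(\Sigma)$ is irreducible and contains $1$. Consider the algebra generated by the images of the $a_\lambda$ under the iterates of $*$ with exponents $0,\dots,s-1$. It grows strictly with $s$ until it equals $\cA\otimes\Fb$, which therefore happens by $s=d^2$. Hence $H$ spans $\cA\otimes\Fb$, and so it acts irreducibly on each $U_j$.

By Lemma~\ref{rank}, the image of $\Delta_2\setminus\{0\}$ in $\bP^{d-1}$ is empty or has codimension at least $2$. So some line through $\lambda^0$ avoids it. If $\mu$ is a second point on this line, then $b:=a_\mu$ is cyclic. The set $\Sigma$ contains all nonzero scalars and all invertible matrices $b-\alpha$ with $\alpha\in\Fb$, and these generate $\Fb[b]^\times$. The restrictions $b_j$ of $b$ to the $U_j$ are cyclic and have disjoint spectra, so $H\supseteq\Fb[b]^\times=\prod_j\Fb[b_j]^\times$.

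By Lemma~\ref{GL}, the group $H$ maps onto $\GL(U_j)$. Thus the elements of $H$ which act trivially on the other summands form a normal subgroup of $\GL(U_j)$. This subgroup contains $\Fb[b_j]^\times$, so it contains the scalars and a nonscalar element, and hence equals $\GL(U_j)$.
\end{proof}

\section{Twisted conjugacy classes}\label{sec:twisted}

In this section $M$ is any element of $\GL_d(\F_q)$, and $*$ and $\theta$ are defined by \eqref{star}.

\begin{thm}\label{twisted}
For all $d,D\ge1$ there is a constant $C$ such that the following holds whenever $Q$ is $C$-generic for\/ $\F_q$. Assume that
\begin{enumerate}
\item $G\subseteq\SL_d$ is defined over\/ $\F_q$, satisfies $\theta(G)=G$, and has the form $\prod_j\SL(U_j)$, where $\Fb^d=\bigoplus_jU_j$ and $\dim U_j\ge2$;
\item $X\subseteq\bA^D$ is a smooth geometrically irreducible variety over\/ $\F_q$, and is a connected component of the zero set of at most $D$ polynomials over\/ $\Fb$ of degree at most $D$;
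\item $c\colon X\to G$ is given by polynomials over\/ $\F_q$ of degree at most $D$;
\item $1\in c(X)$, and the sets $\theta^i(c(X))$ with $0\le i<D$ generate a dense subgroup of $G$.
\end{enumerate}
Then for each $a\in G(\F_q)$ there exist $\xi\in X(\F_q)$ and $g\in G(\F_q)$ with $c(\xi)=g^*ag$.
\end{thm}

Put $r:=\dim X$. Write $\theta(g)=\iota(g^{(Q)})$, where $\iota(g):=(Mg^{-1}M^{-1})^T$. The equation to be solved is then
\begin{equation}\label{goal}
g=a^{-1}\iota(g^{(Q)})c(\xi).
\end{equation}
For $i\in\Z$, let $X_i,G_i,c_i,\iota_i,a_i$ be obtained from $X,G,c,\iota,a$ by raising all coefficients to the $Q^i$-th power. They depend only on $i\ell\bmod k$. For $i\ge0$ define
\[
\alpha_i:=\iota_0\circ\dots\circ\iota_{i-1}\colon G_i\to G
\qquad\text{and}\qquad
\gamma_i:=\alpha_i\circ c_i\colon X_i\to G.
\]
Then $\gamma_i(X_i)=\theta^i(c(X))$. Each $\alpha_i$ is a conjugation, possibly composed with the inverse transpose. So $\alpha_i$ and $\alpha_i^{-1}$ are given by polynomials of degree at most $d$, and $\gamma_i$ by polynomials of degree at most $dD$.

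\begin{lemma}\label{fibers}
Put $n:=2Dd^4$. For each $i\ge0$, the product map
\[
\nu:=\gamma_{i+n-1}\cdots\gamma_{i+1}\gamma_i\colon X_{i+n-1}\times\dots\times X_i\to G
\]
is flat. Each of its fibers has dimension $e:=nr-\dim G$, and has exactly one component of that dimension.
\end{lemma}

\begin{proof}
The sets $\gamma_j(X_j)$ are irreducible and contain $1$, and any $D$ consecutive ones generate a dense subgroup of $G$. Let $P$ be the closure of a product of consecutive sets. If multiplying $P$ on the left by the next $D$ sets does not raise its dimension, then each of them stabilizes $P$, so $P=G$. Hence any product of $Dd^2$ consecutive $\gamma_j$ is dominant, and $\nu$ is a product of $2d^2$ dominant maps in separate variables.

Let $\F_s$ be a large extension of $\F_q$ over which the $U_j$ are defined. In this proof the implied constants may depend on everything except $s$. Let $\mu$ be the image in $G(\F_s)$ of the uniform probability measure under one of the dominant maps. Over a dense open subset of $G$ the fibers have the generic dimension. So the Lang--Weil bound gives $\mu=\mu'+\mu''$, where $\mu'$ takes values $O(1/\abs{G(\F_s)})$ and $\mu''$ has total mass $O(1/s)$.

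A nontrivial irreducible unitary representation $\rho$ of $G(\F_s)$ has dimension at least $(s-1)/2$, because the group is generated by copies of $\SL_2(\F_s)$. Plancherel's formula bounds the operator norm by
\[
(\dim\rho)\,\|\rho(\mu')\|^2\le\abs{G(\F_s)}\sum_g\mu'(g)^2=O(1).
\]
Thus convolution with $\mu$ has norm $O(s^{-1/2})$ on functions with sum zero. It follows that the convolution of the $2d^2$ measures differs from the uniform measure by $O(s^{-d^2})$ at every point. Since $\dim G<d^2$, the fiber of $\nu$ over any point of $G(\F_s)$ has $(1+o(1))s^e$ points over $\F_s$. The Lang--Weil bound now gives the assertion about the fibers. A morphism of smooth irreducible varieties whose fibers all have the expected dimension is flat.
\end{proof}

Let $\cL$ be the lattice of pairs $(u,v)\in\Z^2$ with $u\ell\equiv v\pmod k$. It has index $k$ in $\Z^2$, and is generated by $(1,\ell)$ and $(0,k)$.

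\begin{lemma}\label{lattice}
If $C>1$ and $Q$ is $C$-generic, then $\cL$ has a basis $(h,j),(u,v)$ such that $hv-uj=k$, $h\ge n$, $j\ne0$, and
\[
\max(h,\abs j\log p)\le(n+2)\frac{\log q}{\log C}.
\]
\end{lemma}

\begin{proof}
Use the norm $\|(u,v)\|:=\max(\abs u,\abs v\log p)$. Every nonzero vector of $\cL$ has norm greater than $\log C$. By Minkowski's second theorem the product of the successive minima is at most $\log q$, and in rank two these minima are attained by a basis $w,w'$. So $w$ and $w'$ have norm at most $\log q/\log C$. We may assume that the first coordinate of $w$ is positive and that of $w'$ is nonnegative. At least one of $w'+nw$ and $w'+(n+1)w$ has nonzero second coordinate. Take this vector as $(h,j)$, and take $(u,v)=\pm w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Choose $h,j,u,v$ as in Lemma~\ref{lattice}.

\emph{Step 1: the solutions as fixed points.}
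Consider the sequences $y=(y_i)_{i\in\Z}$ with $y_i=(\xi_i,g_i)\in X_i\times G_i$ which satisfy
\begin{equation}\label{rec}
g_i=a_i^{-1}\iota_i(g_{i+1})c_i(\xi_i)\qquad\text{for all }i.
\end{equation}
The lattice $\cL$ acts on these sequences: the element $(u',v')$ replaces $y_i$ by $y_{i-u'}^{(p^{v'})}$. A sequence is fixed by $(0,k)$ and $(1,\ell)$ precisely when its entries lie in $\F_q$ and $y_{i+1}=y_i^{(Q)}$ for all $i$. So the sequences fixed by $\cL$ correspond to the solutions of \eqref{goal} over $\F_q$. Let $N$ be their number.

Let $Y$ be the set of sequences fixed by $(h,j)$, and let $\varphi$ be the action of $(u,v)$ on $Y$. Then $\varphi$ has $N$ fixed points. Put $e_i:=\lfloor ij/h\rfloor$ and $z_i:=y_i^{(p^{-e_i})}$, so that $z_{i+h}=z_i$. In the coordinates $z_0,\dots,z_{h-1}$, the set $Y$ is a closed subvariety of an affine space and is defined over $\F_q$. The map $\varphi$ replaces $z_i$ by $z_{i-u}^{(p^{v_i})}$, where
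\[
v_i:=v+e_{i-u}-e_i>\frac kh-1.
\]
Thus $v_i\ge0$, and $\varphi$ extends to an endomorphism of a product of projective lines. Its $h$-th iterate is the $q$-th power map, since $hv-uj=k$.

The same construction with the $g_i$ omitted gives a variety $Y'$ on which $\varphi$ has $\abs{X(\F_q)}$ fixed points, and a projection $\pi\colon Y\to Y'$ which commutes with $\varphi$. Both (E1) and (E2) apply to $Y$ and $Y'$.

\emph{Step 2: the projection as a Lang covering.}
Up to universal homeomorphism, $Y'$ is $X_{h-1}\times\dots\times X_0$. Let $m:=\gamma_{h-1}\cdots\gamma_0\colon Y'\to G$. On $Y$ we have $g_h=g_0^{(p^j)}$, and \eqref{rec} then determines $g_{h-1},\dots,g_1$. The remaining equation is $g_0=a'\alpha_h(g_0^{(p^j)})m(\xi)$, where $a'\in G$ is a constant. Put $\psi(g):=a'\alpha_h(g^{(p^j)})a'^{-1}$. Then $\pi$ is the pullback along $m$ of
\[
\Phi\colon G\to G,\qquad\Phi(g):=a'^{-1}\psi(g)^{-1}g.
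\]
If $j>0$ then $\psi$ is an endomorphism of $G$ with zero differential. If $j<0$ then $\psi^{-1}$ is such an endomorphism, and we use $\psi(g)$ as the variable in place of $g$. In either case, Lang's theorem shows that $\Phi$ is a finite \'etale Galois covering. It is given by polynomials of degree at most $2d^2p^{\abs j}$.

Write $\Phi_!\Omega=\Omega\oplus\cE$. The source and target of $\Phi$ have the same Betti numbers, so $R\Gamma_c(G,\cE)=0$. By base change, $\pi^*\colon H^i_c(Y')\to H^i_c(Y)$ is injective, and its cokernel is isomorphic to $E^i:=H^i_c(Y',m^*\cE)$. By (E1), the eigenvalues of $\varphi^*$ on $H^i_c(Y)$ have absolute value at most $q^{i/(2h)}$. Hence (E2) gives
\begin{equation}\label{error}
\bigl\lvert N-\abs{X(\F_q)}\bigr\rvert\le\sum_iq^{i/(2h)}\dim E^i.
\end{equation}

\emph{Step 3: the dimensions of the $E^i$.}
For a complex $\cK$ on $G$, let $T_i\cK$ be obtained by pulling back along the map $G\times X_i\to G$ given by $(g,\xi)\mapsto g\gamma_i(\xi)$, and then taking the compactly supported direct image under the projection to $G$. The $E^i$ are the cohomology groups of the stalk of $T_{h-1}\cdots T_0\cE$ at $1$. By (E4), the complexity of $\cE$ is bounded by a polynomial in $p^{\abs j}$, and each $T_i$ multiplies complexity by a bounded factor. Hence
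\begin{equation}\label{betti}
\sum_i\dim E^i\le C_1^hp^{C_1\abs j},
\end{equation}
where $C_1$ depends only on $d$ and $D$.

\emph{Step 4: vanishing of the $E^i$ in high degrees.}
Call $\cK$ \emph{acyclic} if $R\Gamma_c(G,\cK)=0$. Each $T_i$ preserves acyclicity, since a change of variables gives
\[
R\Gamma_c(G,T_i\cK)=R\Gamma_c(G,\cK)\otimes R\Gamma_c(X_i,\Omega).
\]
Also $T_i$ raises the top cohomological degree by at most $2r$.

We claim that $T_{i+n-1}\cdots T_i$ raises the top degree of an acyclic $\cK$ by at most $2nr-1$. Let $\nu$ and $e$ be as in Lemma~\ref{fibers}. By the projection formula, each stalk of $T_{i+n-1}\cdots T_i\cK$ has the form $R\Gamma_c(G,\cK'\otimes\nu_!\Omega)$, where $\cK'$ is a translate of $\cK$. By (E3) there is a distinguished triangle
\[
\tau_{\le2e-1}\nu_!\Omega\longrightarrow\nu_!\Omega\longrightarrow\Omega[-2e].
\]
The last term contributes nothing, because $\cK'$ is acyclic. So the top degree rises by at most $(2e-1)+2\dim G=2nr-1$, as claimed.

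Applying the claim to $\lfloor h/n\rfloor$ successive blocks shows that $E^i=0$ for $i>2hr-\lfloor h/n\rfloor$. Since $h\ge n$, we have $\lfloor h/n\rfloor\ge h/(2n)$. Now \eqref{error} and \eqref{betti} give
\[
\bigl\lvert N-\abs{X(\F_q)}\bigr\rvert\le C_1^hp^{C_1\abs j}q^{r-1/(4n)}.
\]
If $C$ is large in terms of $d$ and $D$, then $C_1^hp^{C_1\abs j}\le q^{1/(8n)}$ by Lemma~\ref{lattice}. Moreover $q>C$, since $(0,k)\in\cL$. As $X$ has bounded degree, the Lang--Weil bound gives $\abs{X(\F_q)}\ge q^r/2$ for large $C$. Therefore $N\ge q^r/2-q^{r-1/(8n)}>0$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{plane}}\label{sec:proof}

\begin{prop}\label{key}
Let $F$ be regular and permute\/ $\bP^{d-1}(\F_q)$. If $Q$ is $C$-generic with $C$ sufficiently large in terms of $d$, then Proposition~\ref{blocks} applies, and some $n_i$ equals $1$.
\end{prop}

\begin{proof}
By Lemma~\ref{rank}, the polynomial $\det M(\lambda)$ is nonzero. Its degree $d$ is less than $q$, so $M(\lambda^0)$ is invertible for some $\lambda^0\in\F_q^d$. Thus section~\ref{sec:alg} applies. Suppose that every $n_i\ge2$.

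Let $P$ be the largest power of $p$ with $1\le P\le d$. For $\mu\in\Fb^d$, and $z$ in the center of $\cA\otimes\Fb$, put $c(\mu,z):=za_{\mu^{(P)}}$. The set $\widetilde X:=c^{-1}(G)$ is defined over $\F_q$. Write $\dim U_j=m_jP_j$, where $p\nmid m_j$ and $P_j\mid P$. The determinant of $a_{\mu^{(P)}}$ on $U_j$ is $\delta_j(\mu)^{P_j}$ for some polynomial $\delta_j$. If $z$ acts on $U_j$ as the scalar $z_j$, then $\widetilde X$ is defined by the equations $z_j^{m_j}\delta_j(\mu)=1$. So $\widetilde X$ is a finite \'etale covering of the open set where $a_{\mu^{(P)}}$ is invertible.

Let $X$ be the connected component of $\widetilde X$ containing the $\F_q$-point where $\mu^{(P)}=\lambda^0$ and $z=1$. Then $X$ is smooth, geometrically irreducible and defined over $\F_q$, and $1\in c(X)$. Since $X$ maps onto the open set, every element of $\Sigma$ is a central multiple of an element of $c(X)$. By Lemma~\ref{generate}, the closed subgroup of $G$ generated by the $\theta^i(c(X))$ with $0\le i<d^2$, multiplied by the center, is $\prod_j\GL(U_j)$. Taking commutators shows that this subgroup is $G$. Hence Theorem~\ref{twisted} applies, with $D$ depending only on $d$.

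Let $a$ be as in Lemma~\ref{bad}. We obtain $g\in G(\F_q)$, a nonzero $\lambda\in\F_q^d$, and $z\in\prod_iK_i^\times$ such that $g^*ag=za_\lambda$. By parts (2) and (3) of Proposition~\ref{blocks}, we can write $z=\kappa w^*w$ with $\kappa\in\F_q^\times$ and $w\in\prod_iK_i^\times$. Since $w$ is central in $\cA$, equation \eqref{change} gives
\[
\beta(agx,gx)=\kappa\,\lambda\cdot F(wx)\qquad\text{for all }x\in V.
\]
Because $F$ permutes $\bP^{d-1}(\F_q)$, the right side has exactly $q^{d-1}$ zeros. This contradicts the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The maps in (1) permute the cyclic group $\F_{q^d}^\times/\F_q^\times$. The maps in (2) are homogeneous and bijective, as one sees by solving for $x_t,\dots,x_1$ in turn, so they too permute projective space.

We prove the converse by induction on $d$, taking $C(d)$ to be nondecreasing. The case $d=1$ is trivial. By Proposition~\ref{key} we may assume that $n_1=1$ in Proposition~\ref{blocks}. If $t=1$, then parts (2) and (4) of that proposition show that $F$ is equivalent to a map in (1).

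Now let $t\ge2$, and put $d_1:=[K_1:\F_q]$ and $V':=V_2\oplus\dots\oplus V_t$. By parts (1) and (4), the map $F$ is equivalent to a map on $K_1\times V'$ of the form
\[
(x_1,x')\mapsto\bigl(x_1^{R_1+1}+f_1(x'),\,F'(x')\bigr),
\]
with $f_1$ and $F'$ semiquadratic. By part (3) we have $p=2$ and $\gcd(R_1+1,q^{d_1}-1)=1$, and $F$ permutes $V$. Hence $F'$ permutes $V'$, and so it permutes the projective space of $V'$.

We check that $F'$ is regular. After linear changes of variables, the bilinear map attached to $x_1^{R_1+1}$ becomes multiplication in $K_1\otimes\Fb\cong\Fb^{d_1}$. Every fiber of this multiplication has dimension $d_1$. So the projection $Z(F)\to Z(F')$ is surjective with fibers of dimension $d_1$, and $\dim Z(F')=d-d_1$.

By induction, $F'$ is equivalent to a map in (1) or (2). If it is a power map, then its exponent is coprime to $q^{d-d_1}-1$, because $F'$ permutes $V'$. In either case $F$ is equivalent to a map in (2).
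\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $T$ be as in the statement. For $x\ne0$, the vector $x\times T(x)$ is nonzero and is normal to the plane spanned by $x$ and $T(x)$. A plane $U$ arises from $x$ precisely when $x\in U\cap T^{-1}(U)$, and this intersection is a line. So $x\times T(x)$ permutes $\bP^2(\F_q)$.

By Theorem~\ref{main}, it remains to treat an irregular $F$ which permutes $\bP^2(\F_q)$. The $M_i$ are linearly independent, since $F$ is surjective on $\bP^2(\F_q)$. Also, no two-dimensional $\F_q$-space of matrices $M(\lambda)$ consists of matrices of rank at most one. Otherwise the corresponding forms would all vanish on some line of $\bP^2(\F_q)$, and $F$ would send this line to a point.

Suppose that $\det M(\lambda)$ is not the zero polynomial. By Lemma~\ref{rank}, the image of $\Delta_2\setminus\{0\}$ in $\bP^2$ contains an irreducible curve. The cubic $\det M(\lambda)$ vanishes to order at least two along this curve. So the curve is a line, and it is the only multiple component of the cubic, whence it is defined over $\F_q$. We have just excluded this.

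Thus $M(\lambda)$ has rank two over $\F_q(\lambda)$. Its adjugate is $f\cdot uv^T$, where $f\in\F_q[\lambda]$ is homogeneous, each of $u$ and $v$ is a vector of homogeneous polynomials over $\F_q$ with no common factor, and $\deg f+\deg u+\deg v=2$. Here $M(\lambda)u=0$ and $v^TM(\lambda)=0$. If $u$ or $v$ were constant, then $F$ would vanish at a nonzero vector. So $u$ is linear, and it has rank at least two since its entries have no common factor. The bilinear map $(\lambda,\mu)\mapsto M(\lambda)u(\mu)$ is alternating.

If $u$ has rank two, then this alternating map factors through a two-dimensional space, so its values lie on a line. Hence there are planes $U,U'\subset V$ with $x^TM(\lambda)y=0$ for all $\lambda$, all $x\in U$ and all $y\in U'$. Some nonzero $x\in U$ has $x^{(Q)}\in U'$, and then $F(x)=0$, a contradiction.

So $u$ is invertible, and after a linear change of the target we may assume that $u(\lambda)=\lambda$. Then $M(\lambda)y=N_0(\lambda\times y)$ for some matrix $N_0$, so that $F(x)=x^{(Q)}\times N_0^Tx$. The matrix $N_0$ is invertible, since $F$ has no nontrivial zero. Therefore $F$ is equivalent to $x\times T(x)$, where $T(x)=Nx^{(Q)}$ with $N$ invertible. This map would vanish on a $T$-invariant line, and would send a $T$-invariant plane into a line. So neither exists.
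\end{proof}

\begin{rmk}\label{needed}
Theorem~\ref{main} is false without some condition on $Q$. Let $Q=q>2$ be even, let $d\ge3$ be odd, pick $a\in\F_q\setminus\F_2$, and write $\Tr$ for the trace from $\F_{q^d}$ to $\F_q$. Then $x(\Tr x+ax)$ permutes $\F_{q^d}$ \cite{BCHO}, and it is regular when viewed as coming from the bilinear map $x(\Tr y+ay)$. Its polarization $x\Tr y+y\Tr x$, as a linear map in $y$, is nonzero for each $x\ne0$, and has rank one if in addition $\Tr x=0$. For a map in Theorem~\ref{main} with these $q$, $Q$ and $d$, either this rank is zero for all $x$ in the first factor, or the first factor has dimension at least three and the rank is at least two for all its nonzero elements. So $x(\Tr x+ax)$ is not equivalent to such a map.
\end{rmk}

\section{Applications}\label{sec:app}

In this section $Q$ is $C(d)$-generic for $\F_q$. The semiquadratic maps on $\F_{q^d}$ are induced by the polynomials
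\[
F(X)=\sum_{0\le i,j<d}a_{ij}X^{q^i+Qq^j},\qquad a_{ij}\in\F_{q^d}.
\]
For $d=2$, the polynomials in the next result are the quadrinomials of \cite{DZ}.

\begin{cor}
Let $s\ge0$ be a multiple of $(q^d-1)/(q-1)$, and suppose that either $F$ is regular or $d=3$. Then $X^sF(X)$ permutes\/ $\F_{q^d}$ if and only if $\gcd(s+Q+1,q-1)=1$ and $F$ is equivalent to a map in Theorem~\ref{main} or Theorem~\ref{plane}.
\end{cor}

\begin{proof}
The polynomial is homogeneous of degree $s+Q+1$ over $\F_q$, and $X^s$ maps $\F_{q^d}^\times$ into $\F_q^\times$. So it is bijective precisely when $\gcd(s+Q+1,q-1)=1$ and $F$ permutes projective space.
\end{proof}

The \emph{differential uniformity} of $F$ is the largest number of solutions of an equation $F(x+u)-F(x)=v$ with $u\ne0$. It is a lower bound for the boomerang uniformity.

\begin{cor}
Let $q$ be even. A regular semiquadratic permutation of\/ $\F_q^d$ with differential uniformity less than $2q$ is equivalent to a Gold function $x^{R+1}$ on\/ $\F_{q^d}$. In particular this holds if it is APN or has boomerang uniformity $4$.
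\end{cor}

\begin{proof}
In case (2) of Theorem~\ref{main}, take $u\ne0$ in the first factor. Then $F(x+u)-F(x)$ depends only on $x_1$, and is unchanged when $x_1$ is replaced by $x_1+u$. So it takes each of its values at least $2q$ times.
\end{proof}

\begin{cor}
Let $q$ be odd. If $d$ is even, then no regular semiquadratic map permutes\/ $\bP^{d-1}(\F_q)$. If $d$ is odd, then every regular semiquadratic map with differential uniformity $1$ is equivalent to $x^{R+1}$ on\/ $\F_{q^d}$, so its polarization defines one of Albert's commutative twisted fields.
\end{cor}

\begin{proof}
Only case (1) of Theorem~\ref{main} can occur, and for even $d$ both $R+1$ and $(q^d-1)/(q-1)$ are even. For odd $d$, a semiquadratic map with differential uniformity $1$ permutes $\bP^{d-1}(\F_q)$ by \cite[\S3.1]{GK1}.
\end{proof}

\end{document}
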